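\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Problem}{Problem}
\theoremstyle{remark}
\newtheorem*{Remarks}{Remarks}
\def\la{\lambda}
\def\C{\mathbb C}
\def\cR{\mathcal R}
\def\cU{\mathcal U}
\def\cD{\mathcal D}
\def\fa{\mathfrak a}
\def\fb{\mathfrak b}
\def\ini{\operatorname{in}}
\def\sgn{\operatorname{sgn}}
\def\Av{\operatorname{Av}}
\def\NE{\mathit{NE}}
\def\SE{\mathit{SE}}

\begin{document}

\title[Chains in fillings of arbitrary shapes]{Determinantal ideals, and
increasing and decreasing chains in fillings of arbitrary shapes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krattenthaler proved that the lengths of the longest increasing and the
longest decreasing chain are symmetrically distributed over the rook
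placements in a Ferrers shape. We determine all finite sets of cells,
convex or not, with or without holes, for which this symmetry holds for
every choice of occupied rows and columns. They are those in which no two
maximal rectangles overlap at a corner. We also determine all shapes in
which increasing chains are always at least as hard to avoid as decreasing
ones. These include the skew shapes, so that we obtain the skew shape
conjecture of Jel\'\i nek and Karpilovskij. The symmetry and the inequality
have versions for arbitrary fillings, for $0$-$1$-fillings, and for the
Greene invariants of all maximal rectangles at once. The proofs compare two
initial ideals of one determinantal ideal.
\end{abstract}

\maketitle

\section{Introduction}

In \cite[Theorem~3]{Kr}, Krattenthaler used Fomin's growth diagrams to show
that the lengths $\NE$ and $\SE$ of the longest north-east and south-east
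chains have a symmetric joint distribution on the rook placements in a
Ferrers shape. This contains results of Chen et al.\ \cite{CDDSY} on
crossings and nestings, and of Backelin, West and Xin \cite{BWX} on
permutation patterns. He gave versions for arbitrary fillings and for
$0$-$1$-fillings \cite[Theorem~13]{Kr} (see also de Mier \cite{dM}), and he
asked to which other shapes they extend \cite[Problems~3 and~5]{Kr}. In
this paper we answer the question for all finite sets of cells, and we show
what replaces the symmetry in skew shapes.

Rubey \cite{Ru} extended Krattenthaler's theorems to moon polyominoes.
Jel\'\i nek and Karpilovskij \cite{JK} showed that the two chain lengths are
equidistributed in those skew shapes which do not contain a certain shape D
of seven cells. For general skew shapes they conjectured an inequality
\cite[Conjecture~1.1]{JK}. To our knowledge it was known, beyond the D-free
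case, only for chains of length at most two (see \cite{BP,JK}). There are
two further lines of work, which our results do not contain. Poznanovi\'c
and Yan \cite{PY} treat almost-moon polyominoes, where a chain may jump over
a short row. Guo and Poznanovi\'c \cite{GP} and Bloom and Saracino \cite{BS}
treat strict chains in both directions at once, for fillings of stack and
moon polyominoes with at most one $1$ in each column.

As we explain in Section~\ref{sec:shapes}, two maximal rectangles of a shape
which meet either \emph{cross} or \emph{overlap} at a corner, and an overlap
is either \emph{ascending} or \emph{descending}. We show in
Section~\ref{sec:rooks} that this decides everything. The joint
distribution of $\NE$ and $\SE$ is symmetric for all choices of occupied
rows and columns if and only if there is no overlap
(Theorem~\ref{thm:sym}). There are always at most as many placements with
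$\NE\le k$ as with $\SE\le k$ if and only if there is no ascending overlap
(Theorem~\ref{thm:ineq}). The second result proves the conjecture of
Jel\'\i nek and Karpilovskij. It also implies that, for every $n$, a layered
pattern is avoided by at least as many permutations of length $n$ as the
monotone pattern of the same length.

Both results come from Theorem~\ref{thm:main} in Section~\ref{sec:ideals},
which controls the Robinson--Schensted--Knuth (RSK) shapes of all rectangles
simultaneously. In Section~\ref{sec:variants} we extend it to the other
kinds of chains in \cite{Kr}, to strict chains in $0$-$1$-fillings, and to
symmetric fillings. Section~\ref{sec:end} shows that two natural
strengthenings are false, and lists what we have not been able to do.

Our proofs are algebraic rather than bijective. Commutative algebra was
brought into the subject by Jonsson and Welker \cite{JW}, and Khoroshkin
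\cite{Kh} has recently deduced the theorem of Backelin, West and Xin from
two Gr\"obner degenerations of a one-sided ladder determinantal ideal. The
link between RSK and initial ideals for a single rectangle is due to
Sturmfels \cite{St} and to Bruns and Conca \cite{BC}. For ordinary ideals of
minors, special cases of our Gr\"obner basis statement \eqref{eq:GB} were
proved by Narasimhan \cite{Na} for ladders, by Seccia \cite{Se} for minors
on adjacent rows or columns, and by Qureshi \cite[Theorem~4.1]{Qu} for
$2$-minors of arbitrary shapes. Our condition on overlaps is Qureshi's
condition in another form. We add three things. Buchberger's criterion
reduces an arbitrary shape to pairs of rectangles. Such pairs can be handled
for all Greene invariants. And when only one of the two degenerations is
under control, one still gets an inequality.

\section{Shapes, chains and maximal rectangles}\label{sec:shapes}

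A \emph{cell} is a point $(x,y)\in\mathbb Z^2$. It lies in column $x$ and
row $y$, where $x$ grows to the east and $y$ to the north. A \emph{shape} is
any finite set $F$ of cells. A \emph{rectangle} is a product $I\times J$ of
two non-empty intervals of integers, and a \emph{maximal rectangle} of $F$
is one that is maximal among the rectangles contained in $F$. A
\emph{segment} of $F$ is a maximal horizontal or vertical run of consecutive
cells of $F$.

A \emph{filling} $M$ assigns a non-negative integer to each cell of $F$. Its
\emph{margins} are the sums of its entries along the segments. For convex
shapes these are the row and column sums; in general they refine them. A
\emph{rook placement} is a $0$-$1$-filling with at most one $1$ in each row
and column.

We name chains as in \cite{Kr}. In an $ne$-chain each non-zero entry is
strictly north and strictly east of the previous one, and in an $se$-chain
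it is strictly south and strictly east. A capital letter replaces
``strictly'' by ``weakly'' for its direction. The length of a chain is its
number of entries, except for $\NE$- and $\SE$-chains, where it is the sum
of the entries. The mixed types $nE$, $sE$, $Ne$, $Se$ are used only for
$0$-$1$-fillings. \emph{A chain in $F$ must lie in a rectangle contained in
$F$.} We use the name of a type also for the length of the longest chain of
this type.

Let $R\subseteq F$ be a rectangle and $\tau$ a type of chain. Define
$\la=\la^\tau_R(M)$ by letting $\la_1+\dots+\la_j$ be the largest total
length of $j$ (possibly empty) $\tau$-chains in $R$. For $\tau=ne,se$, a
cell with entry $e$ may be used by at most $e$ of the chains; for the other
types the chains must be disjoint. By the versions of Greene's theorem in
\cite[Theorems~8, 10 and~12]{Kr} and their mirror images, these sequences
are partitions, $\la^{\NE}_R(M)$ is the RSK shape of $M$ restricted to $R$,
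and
\begin{equation}\label{eq:conj}
\la^{\NE}_R=(\la^{se}_R)',\qquad \la^{\SE}_R=(\la^{ne}_R)',\qquad
\la^{Se}_R=(\la^{nE}_R)',\qquad \la^{Ne}_R=(\la^{sE}_R)',
\end{equation}
where the prime denotes conjugation.

We write $\mu\trianglelefteq\la$ if
$\mu_1+\dots+\mu_j\le\la_1+\dots+\la_j$ for all $j$; the two partitions need
not have the same size. \emph{Up-sets} and \emph{down-sets} of partitions
always refer to this order. For example, $\{\la:\la_1\le k\}$ is a down-set.

Let $R=I\times J$ and $R'=I'\times J'$ be rectangles with a common cell.
They \emph{cross} if $I\subseteq I'$ and $J\supseteq J'$, or if
$I\supseteq I'$ and $J\subseteq J'$. They \emph{overlap} if neither $I,I'$
nor $J,J'$ are nested. An overlap is \emph{ascending} if the rectangle which
reaches further east also reaches further north, and \emph{descending}
otherwise. See Figure~\ref{fig:1}.

\begin{figure}[h]
\setlength{\unitlength}{4mm}
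\begin{picture}(28,7)(0,-1.6)
\put(0,1.5){\framebox(6,2){}}\put(2,0){\framebox(2,5){}}
\put(11,0){\framebox(4,3){}}\put(13,2){\framebox(4,3){}}
\put(22,2){\framebox(4,3){}}\put(24,0){\framebox(4,3){}}
\put(3,-1.1){\makebox(0,0){\small a. Crossing}}
\put(14,-1.1){\makebox(0,0){\small b. Ascending overlap}}
\put(25,-1.1){\makebox(0,0){\small c. Descending overlap}}
\end{picture}
\caption{}\label{fig:1}
\end{figure}

\begin{Lemma}\label{lem:max}
Two maximal rectangles of a shape are disjoint, cross, or overlap.
\end{Lemma}

\begin{proof}
Suppose that they meet and do not overlap, say $I\subseteq I'$. Then
$I\times(J\cup J')$ is a rectangle in the shape, and the maximality of
$I\times J$ gives $J'\subseteq J$.
\end{proof}

We call a family of rectangles \emph{admissible} if any two of its members
are disjoint, cross, or have a descending overlap. We call it
\emph{crossing} if any two members are disjoint or cross. A family is
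crossing if and only if both it and its mirror image in a vertical line are
admissible.

The maximal rectangles form a crossing family in every moon polyomino,
because their row intervals are nested. The same holds in every bargraph
(columns of arbitrary heights on a common base), and in a rectangular frame
around a hole. A \emph{skew shape} is a difference of two Ferrers shapes in
French notation. Equivalently, if it contains two cells, one weakly
south-west of the other, then it contains the rectangle spanned by them. In
a skew shape, two rectangles with an ascending overlap lie in a common
larger rectangle. Hence its maximal rectangles form an admissible family.

\section{Determinantal ideals}\label{sec:ideals}

For a shape $F$ let $\C[F]$ be the polynomial ring in variables $z_c$,
$c\in F$. A filling $M$ corresponds to the monomial
$z^M=\prod_c z_c^{M(c)}$. We use the lexicographic order in which
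$z_c>z_{c'}$ if $c$ lies in a higher row than $c'$, or in the same row and
further east. The leading monomial of a minor of a rectangle is then its
$ne$-diagonal. We write $\ini(\fa)$ for the initial ideal of $\fa$. For the
mirror image of this order, the leading monomial of a minor is its
$se$-diagonal, and we write $\ini_{se}(\fa)$. Leading monomials refer to the
first order unless we say otherwise.

\subsection{One rectangle}
Let $R=I\times J$, $U=\C^I$ and $V=\C^J$. The Cauchy formula gives
\[
\C[R]=\bigoplus_\la A_\la,\qquad A_\la=S_{\la'}U\otimes S_{\la'}V,
\]
where $S_{\la'}$ is a Schur functor (see \cite[Ch.~8]{Fu}). For an up-set
$\cU$ put $\fa(R,\cU)=\bigoplus_{\la\in\cU}A_\la$. By Pieri's rule this is
an ideal. Moreover,
\begin{equation}\label{eq:Pieri}
\text{a product of minors of sizes $p_1\ge p_2\ge\cdots$ lies in
$\fa(R,\cU)$ if $(p_1,p_2,\dots)\in\cU$,}
\end{equation}
since $\bigotimes_i\bigwedge^{p_i}U$ contains $S_{\la'}U$ only for
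$\la\trianglerighteq(p_1,p_2,\dots)$. The following lemma and its proof are
essentially due to Bruns and Conca \cite{BC}.

\begin{Lemma}\label{lem:one}
The ideal $\ini(\fa(R,\cU))$ is spanned by the monomials $z^M$ with
$\la^{ne}_R(M)\in\cU$.
\end{Lemma}

\begin{proof}
By RSK, applied to the mirror image of $M$, there are $\dim A_\la$ fillings
with $\la^{ne}_R(M)=\la$. So the two spaces have equal dimensions in each
degree, and it suffices to prove one of the two inclusions.

First let $\cU=\{\la:\la_1+\dots+\la_j\ge m\}$. If $\la^{ne}_R(M)\in\cU$,
then $z^M$ is divisible by a product of $j$ $ne$-chains of total length at
least $m$. This product is the leading monomial of the product of the
corresponding minors, which lies in $\fa(R,\cU)$ by \eqref{eq:Pieri}.

An up-set $\{\la:\la\trianglerighteq\mu\}$ is a finite intersection of the
up-sets just treated. For it we use that the initial ideal of an
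intersection is contained in the intersection of the initial ideals. A
general up-set is a union of up-sets of this second kind. For it we use that
the initial ideal of a sum contains the sum of the initial ideals.
\end{proof}

\subsection{Two rectangles}
Call two homogeneous ideals \emph{compatible} if
$\ini(\fa+\fb)=\ini(\fa)+\ini(\fb)$. By counting dimensions, this is
equivalent to
\begin{equation}\label{eq:cap}
\ini(\fa\cap\fb)=\ini(\fa)\cap\ini(\fb),
\end{equation}
where the inclusion $\subseteq$ always holds. Adjoining variables does not
affect compatibility. We therefore regard $\fa(R,\cU)$ as an ideal of
$\C[B]$ for any convenient shape $B\supseteq R$. Ideals of disjoint
rectangles are compatible, as their generators involve disjoint sets of
variables.

\begin{Lemma}\label{lem:cross}
If $R_1$ and $R_2$ cross, then $\fa(R_1,\cU_1)$ and $\fa(R_2,\cU_2)$ are
compatible.
\end{Lemma}

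\begin{proof}
Let $B=I\times J$ be the smallest rectangle containing both, and let
$U=\C^I$, $V=\C^J$. We may assume that $R_1$ consists of complete rows of
$B$ and $R_2$ of complete columns. Then $\fa_1=\fa(R_1,\cU_1)$ is stable
under $GL(U)$, and $\fa_2=\fa(R_2,\cU_2)$ is stable under $GL(V)$. Hence
\[
\fa_1=\bigoplus_\la S_{\la'}U\otimes E_\la,\qquad
\fa_2=\bigoplus_\la E'_\la\otimes S_{\la'}V,\qquad
\fa_1\cap\fa_2=\bigoplus_\la E'_\la\otimes E_\la,
\]
for certain subspaces $E_\la\subseteq S_{\la'}V$ and
$E'_\la\subseteq S_{\la'}U$. The sums run over the $\la$ with $A_\la\ne0$.

RSK sends the mirror image of a filling $M$ of $B$ to a pair $(P,Q)$ of
semistandard tableaux of a common shape $\la'$. The entries of $P$ index
rows and those of $Q$ index columns. Knuth equivalence survives restriction
to an interval of letters, so $\la^{ne}_{R_1}(M)$ depends only on $P$. By
the symmetry of RSK, $\la^{ne}_{R_2}(M)$ depends only on $Q$ (see
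\cite[Secs.~3.2 and~4.1]{Fu}). Let $e_\la$ be the number of tableaux $P$ of
shape $\la'$ for which $\la^{ne}_{R_1}\in\cU_1$. Define $e'_\la$ likewise
for $Q$, $R_2$ and $\cU_2$.

Graded by column sums, $\fa_1$ has Hilbert series
$\sum_\la\dim(E_\la)\,s_{\la'}$. By Lemma~\ref{lem:one}, $\ini(\fa_1)$ has
Hilbert series $\sum_\la e_\la s_{\la'}$. These series agree, and the Schur
polynomials in them are linearly independent. So $\dim E_\la=e_\la$, and
similarly $\dim E'_\la=e'_\la$. Thus both sides of \eqref{eq:cap} have
dimension $\sum_{|\la|=n}e_\la e'_\la$ in degree $n$.
\end{proof}

For overlaps we need the Kazhdan--Lusztig basis $\{C_w\}$ of the group
algebra $\C S_n$, that is, the signed basis of \cite{KL} at $q=1$. Let
$S_I\subseteq S_n$ be the group of permutations of an interval $I$. Write
$w=gu$, where $u\in S_I$ and $g$ is increasing on $I$, and let $\le_L$ be
the left preorder of $S_I$. We use the following three facts.
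\begin{enumerate}
\item[(K1)] $C_w-w$ is a linear combination of permutations below $w$ in the
Bruhat order \cite{KL}.
\item[(K2)] $C_w$ is a linear combination of products $hC_{u'}$ with
$h\in S_n$, $u'\in S_I$ and $u'\le_L u$ \cite[Prop.~3.3]{Ge1}.
\item[(K3)] If $u$ has Robinson--Schensted shape $\la'$ and $u'\le_L u$,
then $C_{u'}$ lies in the two-sided ideal of $\C S_I$ generated by
$\varepsilon_\la=\sum_{v\in S_\la}\sgn(v)\,v$. Here $S_\la\subseteq S_I$ is
a Young subgroup of type $\la$.
\end{enumerate}
For (K3) see \cite[Secs.~4 and~5]{Ge2}. There it is shown that the sign
twist of Murphy's ideal $N^\la$ is spanned by Kazhdan--Lusztig basis
elements, among them $C_u$. By Young's rule, this twisted ideal is generated
over $\C$ by $\varepsilon_\la$.

A \emph{band} of a rectangle is a subrectangle consisting of complete
columns.

\begin{Lemma}\label{lem:band}
For each filling $M$ of a rectangle $B$ there is a polynomial
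$b_M\in\C[B]$, homogeneous in each column and with leading monomial $z^M$,
which has the following property. For every band $B'$ of $B$, it lies in the
ideal generated by the products of minors of $B'$ of sizes
$\la_1,\la_2,\dots$, where $\la=\la^{ne}_{B'}(M)$.
\end{Lemma}

\begin{proof}
Let $n$ be the sum of the entries of $M$. Turn $M$ into a permutation matrix
of size $n$ by spreading the entries of each cell, row and column into an
$se$-chain, as in \cite[Sec.~4.4]{Kr}. Number its columns from the left and
its rows from the top, and let $w(a)$ be the row of the $1$ in column $a$.
Let column $a$ come from column $x(a)$ of $B$, and row $b$ from row $y(b)$.
Define a linear map $\pi:\C S_n\to\C[B]$ by
\[
\pi(v)=\prod_{a=1}^n z_{(x(a),\,y(v(a)))},
\]
and put $b_M=\pi(C_w)$. This polynomial is homogeneous in each column.

The permutations $v$ with $\pi(v)=z^M$ form a double coset of two Young
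subgroups, and $w$ is its least element in the Bruhat order. A downward step
in the Bruhat order replaces an $ne$-chain of length two by the other two
corners of its rectangle. Such a step fixes or decreases the monomial
$\pi(v)$. By (K1), the leading monomial of $b_M$ is therefore $z^M$.

A band $B'$ corresponds to an interval $I$ of positions. The $ne$-chains in
$B'$ correspond to the decreasing subsequences of $w$ on $I$, so the
permutation $u$ in (K2) has shape $\la'$. By (K2) and (K3), $C_w$ is a linear
combination of elements $h\varepsilon_\la h'$ with $h\in S_n$ and
$h'\in S_I$. The image of such an element under $\pi$ is a monomial times
one determinant of size $\la_i$ for each $i$. Each determinant is zero or,
up to sign, a minor of $B'$.
\end{proof}

\begin{Lemma}\label{lem:overlap}
If $R_1$ and $R_2$ have a descending overlap, then $\fa(R_1,\cU_1)$ and
$\fa(R_2,\cU_2)$ are compatible.
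\end{Lemma}

\begin{proof}
Let $B$ be the smallest rectangle containing both, with $R_1$ in its
north-west corner and $R_2$ in its south-east corner. Let $M$ be a filling
of $B$ with $\la^{ne}_{R_i}(M)\in\cU_i$ for $i=1,2$. By
Lemma~\ref{lem:one} and \eqref{eq:cap}, it suffices to find an element of
both ideals with leading monomial $z^M$.

Suppose that $B$ has $q_1$ rows below $R_1$ and $q_2$ rows above $R_2$.
Enlarge $B$ by $q_1$ new columns on the left and $q_2$ new columns on the
right. Let $D_1$ be the $ne$-diagonal of the square formed by the new left
columns and the bottom $q_1$ rows. Let $D_2$ be the $ne$-diagonal of the
square formed by the new right columns and the top $q_2$ rows. Let $N$ be
the sum of the entries of $M$. Extend $M$ to $\widetilde M$ by putting $N$
in each cell of $D_1\cup D_2$ and $0$ in the other new cells.

Let $\varphi$ be the substitution which sets the variables on $D_1\cup D_2$
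equal to $1$ and the other new variables equal to $0$. Put
$f=\varphi(b_{\widetilde M})$. Since $b_{\widetilde M}$ has degree $N$ in
each new column, $f$ is the coefficient of $\prod_{c\in D_1\cup D_2}z_c^N$
in $b_{\widetilde M}$. Hence $f$ has leading monomial $z^M$.

Let $B_1$ be the band formed by the new left columns and the columns of
$R_1$. Put $\la=\la^{ne}_{R_1}(M)$ and $\nu=\la^{ne}_{B_1}(\widetilde M)$.
The chain $D_1$ followed by any $ne$-chain of $R_1$ is an $ne$-chain of
$B_1$. Therefore
\[
\nu_1+\dots+\nu_j\ge\la_1+\dots+\la_j+jq_1\qquad(j\le N).
\]
As $\la$ has at most $N$ parts, the partition $p$ with
$p_i=\max(\nu_i-q_1,0)$ satisfies $p\trianglerighteq\la$. Thus $p\in\cU_1$.

A minor of $B_1$ of size $\nu_i$ uses at least $p_i$ rows of $R_1$, and in
these rows $\varphi$ kills all new variables. By Laplace expansion, the
image of the minor under $\varphi$ lies in the ideal of $p_i$-minors of
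$R_1$. Lemma~\ref{lem:band} and \eqref{eq:Pieri} now give
$f\in\fa(R_1,\cU_1)$. The same argument applies to the band formed by the
columns of $R_2$ and the new right columns, since any $ne$-chain of $R_2$
can be continued by $D_2$. It gives $f\in\fa(R_2,\cU_2)$.
\end{proof}

\subsection{Many rectangles}
We can now prove the main theorem of this section.

\begin{Theorem}\label{thm:main}
Let $\cR$ be an admissible family of rectangles contained in a shape $F$,
and let $\cD_R$ be a down-set for each $R\in\cR$. Among the fillings $M$ of
$F$ with given margins,
\begin{equation}\label{eq:main}
\#\{M:\la^{ne}_R(M)\in\cD_R\text{ for all }R\in\cR\}\le
\#\{M:\la^{se}_R(M)\in\cD_R\text{ for all }R\in\cR\}.
\end{equation}
If $\cR$ is crossing, then equality holds, and the tuples
$(\la^{ne}_R(M))_{R\in\cR}$ and $(\la^{se}_R(M))_{R\in\cR}$ are
equidistributed over these fillings.
\end{Theorem}

\begin{proof}
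Let $\cU_R$ be the complement of $\cD_R$. Let $\fa_R$ be the ideal
$\fa(R,\cU_R)$ of $\C[F]$, and put $\fa=\sum_R\fa_R$. Each row and each
column of $R$ lies in a single segment, so these ideals are homogeneous for
the grading by margins.

Choose a Gr\"obner basis of each $\fa_R$. By Lemmas~\ref{lem:cross} and
\ref{lem:overlap}, the union of any two of these bases is a Gr\"obner basis.
So the $S$-polynomial of any two elements of the union of all of them has a
standard representation in terms of that union. Buchberger's criterion
yields
\begin{equation}\label{eq:GB}
\ini(\fa)=\sum_{R\in\cR}\ini(\fa_R).
\end{equation}
By Lemma~\ref{lem:one}, the monomials counted on the left of
\eqref{eq:main} form a \emph{basis} of the component of $\C[F]/\fa$ with the
given margins.

For the other order we have at least
$\ini_{se}(\fa)\supseteq\sum_R\ini_{se}(\fa_R)$. By the mirror image of
Lemma~\ref{lem:one}, the monomials counted on the right of \eqref{eq:main}
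\emph{span} the same component. This proves the inequality.

If $\cR$ is crossing, then its mirror image is admissible, and the second
set of monomials is a basis too. Finally take
$\cD_R=\{\mu:\mu\trianglelefteq\la_R\}$ for arbitrary partitions $\la_R$.
These sets are finite, so M\"obius inversion gives the equidistribution.
\end{proof}

\begin{Remarks}
(1) The statement about crossing families does not use
Lemmas~\ref{lem:band} and \ref{lem:overlap}.

(2) These two lemmas are also not needed if $F$ is a skew shape, $\cR$
consists of its maximal rectangles, and $\cD_R=\{\la:\la_1\le k\}$ for all
$R$. In that case \eqref{eq:GB} is the result of Narasimhan \cite{Na}, and
it can be seen as follows. Apply Lemma~\ref{lem:one} to a rectangle
containing $F$. It shows that the leading monomial of any non-zero element
of $\fa$ is divisible by an $ne$-diagonal of $k+1$ cells of $F$. Since $F$
is a skew shape, the rectangle spanned by these cells lies in $F$.
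\end{Remarks}

\section{Rook placements, skew shapes and permutation patterns}
\label{sec:rooks}

For a set $X$ of columns and a set $Y$ of rows, let $N(F;X,Y;\dots)$ be the
number of rook placements in $F$ which occupy exactly these columns and rows
and satisfy the stated conditions. In a rook placement there is no
difference between weak and strict chains.

\begin{Theorem}\label{thm:sym}
For a shape $F$, the following are equivalent.
\begin{enumerate}
\item[(a)] No two maximal rectangles of $F$ overlap.
\item[(b)] For all $X$, $Y$, $s$ and $t$,
\[
N(F;X,Y;\NE=s,\SE=t)=N(F;X,Y;\NE=t,\SE=s).
\]
\end{enumerate}
\end{Theorem}

\begin{Theorem}\label{thm:ineq}
For a shape $F$, the following are equivalent.
\begin{enumerate}
\item[(a)] No two maximal rectangles of $F$ have an ascending overlap.
\item[(b)] For all $X$, $Y$ and $k$,
\[
N(F;X,Y;\NE\le k)\le N(F;X,Y;\SE\le k).
\]
\end{enumerate}
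\end{Theorem}

\begin{proof}[Proof of Theorems~\ref{thm:sym} and \ref{thm:ineq}]
Let $\cR$ be the family of maximal rectangles. By Lemma~\ref{lem:max},
condition (a) says that $\cR$ is crossing, respectively admissible. The
placements on $X$ and $Y$ form a union of classes of fillings with fixed
margins. For them, $\la^{ne}_R$ and $\la^{se}_R$ are conjugate by
\eqref{eq:conj}, and $\NE$ and $\SE$ are the maxima of their first parts
over $R\in\cR$. So in both theorems (b) follows from (a) by
Theorem~\ref{thm:main}.

Conversely, suppose that maximal rectangles $R$ and $R'$ have an ascending
overlap, with $R$ to the south-west. Let $(x_1,y_1)$ be the south-west
corner of $R$, let $(x_2,y_2)\in R\cap R'$, and let $(x_3,y_3)$ be the
north-east corner of $R'$. Then $x_1<x_2<x_3$ and $y_1<y_2<y_3$. The
rectangles $[x_1,x_2]\times[y_1,y_2]$ and $[x_2,x_3]\times[y_2,y_3]$ lie in
$F$. The rectangle $[x_1,x_2]\times[y_2,y_3]$ does not, since together with
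$R'$ it would allow us to extend $R$ to the north. Similarly
$[x_2,x_3]\times[y_1,y_2]$ does not lie in $F$.

Take $X=\{x_1,x_2,x_3\}$ and $Y=\{y_1,y_2,y_3\}$, and write placements as
permutations. The placement $123$ has $(\NE,\SE)=(2,1)$. The placements
$213$ and $132$ have $(\NE,\SE)=(1,2)$. Any other placement that fits into
$F$ has $(\NE,\SE)=(1,1)$. Thus (b) fails in both theorems. By reflection, a
descending overlap also violates Theorem~\ref{thm:sym}(b).
\end{proof}

\begin{Remarks}
(1) Summing Theorem~\ref{thm:sym}(b) over all $X$ and $Y$ of size $n$ gives
the identity of \cite[Theorem~3]{Kr} for every shape without overlap.

(2) The summed identity holds trivially for every shape with a vertical axis
of symmetry, which is why we prescribe $X$ and $Y$. For shapes without
ascending overlap, however, the summed identity for $n=3$ already forces
Theorem~\ref{thm:sym}(a). Indeed, for $k=1$ all the inequalities point the
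same way, and a descending overlap makes one of them strict.
\end{Remarks}

A \emph{transversal} is a rook placement which occupies every row and column
of the shape. The next statement is the skew shape conjecture
\cite[Conjecture~1.1]{JK}. (The skew shapes in \cite{JK} are the mirror
images of ours.)

\begin{Corollary}\label{cor:skew}
For every skew shape and every $k$, the number of transversals without an
$\NE$-chain of length $k$ is at most the number of transversals without an
$\SE$-chain of length $k$.
\end{Corollary}

\begin{proof}
Skew shapes satisfy condition (a) of Theorem~\ref{thm:ineq}.
\end{proof}

Let $\Av_n(\sigma)$ be the number of permutations of length $n$ which avoid
the pattern $\sigma$. Put $\iota_k=12\cdots k$ and $\delta_k=k\cdots21$, and
let $\oplus$ denote the direct sum. A \emph{layered} pattern is a direct sum
of patterns $\delta_k$. Jel\'\i nek and Karpilovskij point out that their
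conjecture implies the weak inequality below. We repeat the reduction, which
follows \cite{BWX}, in order to obtain strictness as well. For related
strict inequalities between growth rates see B\'ona \cite{Bo}.

\begin{Corollary}\label{cor:patterns}
For all permutations $\alpha,\beta$ and all $k,n\ge1$,
\[
\Av_n(\alpha\oplus\iota_k\oplus\beta)\le
\Av_n(\alpha\oplus\delta_k\oplus\beta).
\]
The inequality is strict if $\alpha$ and $\beta$ are non-empty, $k\ge2$ and
$n\ge k+1+2|\alpha|+2|\beta|$. In particular,
$\Av_n(\sigma)\ge\Av_n(\iota_m)$ for every layered pattern $\sigma$ of
length $m$ and every $n$.
\end{Corollary}

\begin{proof}
Draw a permutation in the $n\times n$ square. Call a cell \emph{white} if
there is an occurrence of $\alpha$ strictly south-west of it and an
occurrence of $\beta$ strictly north-east of it. The white cells form a skew
shape $W$.

If an occurrence of $\alpha$ contains a white point, then another occurrence
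lies south-west of that point. Repeating this, we reach an occurrence
without white points. The same holds for $\beta$. Hence $W$ is determined by
the non-white points, and it does not change if the white points are
rearranged within $W$ on the same rows and columns. So the permutations fall
into classes, each of which is the set of rook placements of a skew shape on
prescribed rows and columns. A permutation contains
$\alpha\oplus\iota_k\oplus\beta$ if and only if its white points contain an
$\NE$-chain of length $k$ in $W$. The same holds for $\delta_k$ and
$\SE$-chains. Theorem~\ref{thm:ineq} gives the inequality in each class.

For strictness, let $G$ be the square $[1,k+1]^2$ without its south-west and
north-east corner cells. Take a transversal of $G$. Add tiny copies of
$\alpha$ near the points $(0,\frac32)$ and $(\frac32,0)$, and tiny copies of
$\beta$ near $(k+2,k+\frac12)$ and $(k+\frac12,k+2)$. Place the remaining
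points in a decreasing sequence north-west of all these. None of the added
points is white, and the class of this permutation consists of the
transversals of $G$. There are two $k\times k$ squares in $G$. Their
$ne$-diagonals extend to two different transversals, whereas their
$se$-diagonals extend to the same one. So the inequality is strict in this
class.

The last assertion follows by reversing one layer at a time.
\end{proof}

\section{Weak chains, $0$-$1$-fillings and symmetric fillings}
\label{sec:variants}

In this section we carry Theorem~\ref{thm:main} over to the other settings
of \cite{Kr}.

\subsection{Weak chains}

\begin{Theorem}\label{thm:weak}
Theorem~\ref{thm:main} remains true if the pair of types $(ne,se)$ is
replaced by $(\NE,\SE)$. It also remains true for $0$-$1$-fillings if this
pair is replaced by $(nE,sE)$ or by $(Ne,Se)$.
\end{Theorem}

\begin{proof}
We separate entries as in \cite[Sec.~4]{Kr}. Call all segments \emph{weak}
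in the case $(\NE,\SE)$, the vertical ones in the case $(nE,sE)$, and the
horizontal ones in the case $(Ne,Se)$. Let $m(H)$ be the prescribed margin
of the segment $H$, and choose an integer $N$ larger than all margins. If
the vertical segments are weak, replace each column by $N$ adjacent copies.
If the horizontal segments are weak, do the same with the rows. This turns
$F$ into a shape $\widetilde F$ and each $R\in\cR$ into a rectangle
$\widetilde R$, and it preserves the relative positions of the rectangles.

Give the first $m(H)$ copies of each weak segment $H$ the margin $1$ and the
other copies the margin $0$. Keep the margins of the segments that are not
weak. Let $L$ be the component of $\C[\widetilde F]$ with these margins. The
group $G=\prod_{H\text{ weak}}S_{m(H)}$ acts on $L$ by permuting the first
$m(H)$ copies of each $H$. Let $e$ be the projection onto the isotypic
component of the sign character.

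A simple reflection $s$ of $G$ exchanges two adjacent copies of a segment.
Call $s$ an \emph{ascent} of a monomial of $L$ if the two entries in these
copies form an $ne$-chain. Call the monomial \emph{sorted} if every simple
reflection is an ascent. Sorted monomials correspond bijectively to the
fillings of $F$ under consideration. Under this correspondence
$\la^{ne}_{\widetilde R}$ becomes $\la^{\NE}_R$, $\la^{nE}_R$ or
$\la^{Ne}_R$, respectively. If $s$ is not an ascent of a monomial, then $s$
fixes or increases it. So the leading monomial of a non-zero element of $eL$
is sorted.

Let $\mathcal S\subseteq\cR$, and let $W_{\mathcal S}$ be the intersection
of $L$ with $\sum_{R\in\mathcal S}\fa(\widetilde R,\cU_R)$, where $\cU_R$ is
the complement of $\cD_R$. This subspace is $G$-stable, because $G$ permutes
the rows and columns of each $\widetilde R$. Call a monomial \emph{good} if
$\la^{ne}_{\widetilde R}\in\cD_R$ for all $R\in\mathcal S$. We claim that
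\begin{equation}\label{eq:sign}
\dim e(L/W_{\mathcal S})=\#\{\text{good sorted monomials}\}.
\end{equation}

Let $Q$ be a set of simple reflections, generating a subgroup $G_Q$. Copies
of a segment which are linked by $Q$ form a rectangular strip. Each strip
crosses every $\widetilde R$ and every other strip that it meets, so adding
the strips keeps the family admissible. The ideals of $2$-minors of the
strips together cut out $\sum_{s\in Q}(1-s)L$. By \eqref{eq:GB} for the
enlarged family, the dimension of the space of $G_Q$-coinvariants of
$L/W_{\mathcal S}$ is the number of good monomials with no ascent in $Q$.
Now \eqref{eq:sign} follows from inclusion--exclusion and the identity
$\sgn=\sum_Q(-1)^{|Q|}\operatorname{Ind}_{G_Q}^G1$.

Taking $\mathcal S=\emptyset$, we see that the leading monomials of $eL$ are
exactly the sorted ones. Subtracting, we find that $\dim eW_{\mathcal S}$ is
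the number of sorted monomials which are not good. Every leading monomial of
$eW_{\mathcal S}$ is of this kind by \eqref{eq:GB}. Hence every monomial of
this kind is a leading monomial of $eW_{\mathcal S}$.

For $\mathcal S=\cR$, \eqref{eq:sign} identifies the left-hand side of the
desired inequality with $\dim eL/eW_\cR$. The mirror image of the preceding
paragraph is valid when $\mathcal S$ has at most one element. It shows that
the $se$-leading monomials of $eL$ are the $se$-sorted ones, and that those
which violate the condition for some $R$ are $se$-leading monomials of
$eW_{\{R\}}\subseteq eW_\cR$. So $\dim eL/eW_\cR$ is at most the right-hand
side. For crossing families we conclude by reflection and M\"obius
inversion, as before.
\end{proof}

\subsection{Strict chains in $0$-$1$-fillings}
For crossing families, the equality in the next theorem could be read off
from Hilbert series, by the argument of Jonsson reported in
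\cite[Sec.~5]{Kr}. The inequality cannot, since an inequality between
Hilbert functions does not in general pass to face numbers. Instead we count
squarefree monomials of degree $n$ by factoring out $n-1$ generic linear
forms. This device underlies symmetric algebraic shifting (see Kalai
\cite{Ka}).

\begin{Theorem}\label{thm:01}
Let $\cR$ be an admissible family of rectangles in $F$, and let $k_R\ge0$
for $R\in\cR$. Consider the $0$-$1$-fillings of $F$ with a prescribed number
$n_H$ of $1$'s in each vertical segment $H$. The number of those in which no
$R\in\cR$ contains an $ne$-chain longer than $k_R$ is at most the
corresponding number for $se$-chains. Equality holds if $\cR$ is crossing.
The same is true with horizontal segments in place of vertical ones.
\end{Theorem}

\begin{proof}
Grade $A=\C[F]$ by the sums along the vertical segments, and put
$\mathbf n=(n_H)$. For each $H$ with $n_H>0$ take $n_H-1$ linear forms in
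the variables of $H$, and let $\theta$ be the list of all these forms. For a
homogeneous ideal $\fb$, let $h_i(\fb)$ be the dimension of the $i$-th
Koszul homology of $\theta$ on $A/\fb$ in degree $\mathbf n$, for generic
$\theta$. This is also the least value of that dimension over all $\theta$.
We need four properties.
\begin{enumerate}
\item[(H1)] $\sum_i(-1)^ih_i(\fb)$ depends only on the Hilbert function of
$\fb$.
\item[(H2)] If $\fb\supseteq\fb'$, then $h_0(\fb)\le h_0(\fb')$.
\item[(H3)] Passing to an initial ideal, for any term order, does not
decrease any $h_i$.
\item[(H4)] If $\fb$ is generated by squarefree monomials, then
$h_i(\fb)=0$ for $i>0$, and $h_0(\fb)$ is the number of squarefree monomials
of degree $\mathbf n$ outside $\fb$.
\end{enumerate}
The first two are clear. For (H3), the initial ideal is the flat limit of
ideals obtained from $\fb$ by rescaling the variables
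\cite[Theorem~15.17]{Ei}. Rescaling does not change $h_i$, and the
dimensions of homology groups are upper semicontinuous.

For (H4), filter $A/\fb$ by the size of the support of a monomial. The
subquotients are direct sums of modules $z^T\C[T]$, one for each set $T$ of
cells with $z^T=\prod_{c\in T}z_c\notin\fb$. The variables outside $T$ act
on this module as zero. Its Koszul complex is a tensor product over the
segments $H$. Consider the factor for $H$ in degree $n_H$, and put
$p=|T\cap H|$. If $p>n_H$, this factor is zero. If $p=n_H$, it is
one-dimensional and lies in homological degree $0$. If $p<n_H$, then the
$n_H-1$ generic forms span all linear forms in the $p$ variables. The
homology is then an exterior algebra on $n_H-1-p$ generators, shifted by
$p$, so it vanishes in degree $n_H$. Thus $T$ contributes only when $z^T$
has degree $\mathbf n$, and then it contributes one dimension in homological
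degree $0$. The long exact sequences of the filtration give (H4).

Now let $\fa=\sum_R\fa(R,\{\la:\la_1>k_R\})$. Let $\fb_{ne}$ and $\fb_{se}$
be the squarefree monomial ideals generated by the forbidden $ne$-chains and
$se$-chains. By Lemma~\ref{lem:one} and \eqref{eq:GB}, we have
$\ini(\fa)=\fb_{ne}$ and $\ini_{se}(\fa)\supseteq\fb_{se}$. By (H3) and
(H4), $h_i(\fa)=0$ for $i>0$. Using (H1), (H3) and (H2) in turn, we obtain
\[
h_0(\fb_{ne})=h_0(\fa)\le h_0(\ini_{se}(\fa))\le h_0(\fb_{se}).
\]
By (H4), this is the claimed inequality. For crossing families the reverse
inequality follows by reflection. The proof for horizontal segments is the
same.
\end{proof}

\subsection{Consequences for longest chains}
Let $N^*(F;\mathbf m;\dots)$ and $N^{01}(F;\mathbf m;\dots)$ count arbitrary
fillings and $0$-$1$-fillings with margins $\mathbf m$. Let
$N^{01}(F;\mathbf n;\dots)$ count $0$-$1$-fillings with prescribed sums
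$\mathbf n$ along the vertical segments only.

\begin{Theorem}\label{thm:all}
If no two maximal rectangles of $F$ have an ascending overlap, then
\begin{align}
N^*(F;\mathbf m;ne\le k)&\le N^*(F;\mathbf m;se\le k),\notag\\
N^*(F;\mathbf m;\NE\le k)&\le N^*(F;\mathbf m;\SE\le k),\notag\\
N^{01}(F;\mathbf m;nE\le k)&\le N^{01}(F;\mathbf m;sE\le k),\notag\\
N^{01}(F;\mathbf m;Ne\le k)&\le N^{01}(F;\mathbf m;Se\le k),\notag\\
N^{01}(F;\mathbf n;ne\le k)&\le N^{01}(F;\mathbf n;se\le k).\label{eq:01}
\end{align}
If no two maximal rectangles overlap at all, then these are equalities, and
\begin{align}
N^*(F;\mathbf m;\NE=s,se=t)&=N^*(F;\mathbf m;ne=t,\SE=s),\label{eq:J1}\\
N^{01}(F;\mathbf m;nE=s,Se=t)&=N^{01}(F;\mathbf m;Ne=t,sE=s).\label{eq:J2}
\end{align}
\end{Theorem}

\begin{proof}
Apply Theorems~\ref{thm:main}, \ref{thm:weak} and \ref{thm:01} to the
maximal rectangles. For \eqref{eq:J1} and \eqref{eq:J2}, use
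\eqref{eq:conj} to read off both chain lengths from the same partitions.
\end{proof}

Identities \eqref{eq:J1} and \eqref{eq:J2} extend \cite[Theorem~13]{Kr}.
Equality in \eqref{eq:01} extends the symmetry which the results of Jonsson
\cite{Jo} and Rubey \cite{Ru} give for stack and moon polyominoes. For skew
shapes and $k=1$, the inequality \eqref{eq:01} also follows from a bijection
in \cite{JK}.

Our last theorem extends \cite[Theorem~14]{Kr}, and with it the key result
of Bousquet-M\'elou and Steingr\'\i msson \cite{BMS} on involutions.

\begin{Theorem}\label{thm:inv}
Let $g$ be a reflection in a line of slope $\pm1$, or a half-turn, which
maps $F$ and a crossing family $\cR$ of rectangles in $F$ to themselves.
Then $(\la^{ne}_R)_{R\in\cR}$ and $(\la^{se}_R)_{R\in\cR}$ are
equidistributed over the $g$-invariant fillings with given margins. In
particular, if $gF=F$ and no two maximal rectangles overlap, then
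Theorem~\ref{thm:sym}{\rm(b)} and \eqref{eq:J1} hold for $g$-invariant
fillings.
\end{Theorem}

\begin{proof}
We may assume that the margins are $g$-invariant. In the proof of
Theorem~\ref{thm:main}, choose down-sets with $\cD_{gR}=\cD_R$. The spaces
$A_\la$ are respected by transposition and by permutations of rows and
columns. So $g$ preserves $\fa$ and acts on the relevant component of
$\C[F]/\fa$. It maps $ne$-chains to $ne$-chains and $se$-chains to
$se$-chains, and therefore permutes each of the two monomial bases. Its
trace is the number of fixed monomials in either basis. M\"obius inversion
over the $g$-invariant tuples of partitions finishes the proof.
\end{proof}

\section{What is left?}\label{sec:end}

In view of Theorems~\ref{thm:sym} and \ref{thm:ineq}, one might hope for a
joint inequality in skew shapes, namely
\begin{equation}\label{eq:false}
N(F;X,Y;\NE\le s,\SE\le t)\le N(F;X,Y;\NE\le t,\SE\le s)\qquad(s<t).
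\end{equation}
For large $t$ this is Theorem~\ref{thm:ineq}, but in general it is false.
Let $F$ be the square $[1,12]^2$ with $[1,3]^2$ and $[10,12]^2$ removed. The
transversal
\[
6\ 5\ 4\ 3\ 2\ 1\ 12\ 11\ 10\ 9\ 8\ 7
\]
has $\NE=2$ and $\SE=3$. Suppose that some transversal has $\NE\le3$ and
$\SE\le2$. By the Erd\H os--Szekeres theorem, the rectangle
$[4,12]\times[1,9]$ contains at most six rooks. So the three rooks in
columns $1$ to $3$ lie in rows $4$ to $9$, and the three rooks in rows $10$
to $12$ lie in columns $4$ to $9$. Both triples lie in the rectangle
$[1,9]\times[4,12]$, the second north-east of the first. Each contains an
$\NE$-chain of length two, because $\SE\le2$. Hence $\NE\ge4$, a
contradiction. Thus \eqref{eq:false} fails for $s=2$ and $t=3$.

Nor can one prescribe both row and column sums in \eqref{eq:01}. A
$0$-$1$-filling of the $2\times2$ square with three $1$'s is determined by
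its margins, and it has a strict chain of length two in only one of the two
directions.

Two questions remain that our method does not answer. The first arises
because Theorem~\ref{thm:main} compares dimensions and produces no map
between fillings.

\begin{Problem}
Find a bijective proof of Theorem~\ref{thm:sym} which works for shapes with
holes, and an injective proof of Corollary~\ref{cor:skew}.
\end{Problem}

The second concerns the pair $(ne,se)$ when rows may contain several $1$'s.
This pair is not determined by any one of the partitions in
\eqref{eq:conj}. For moon polyominoes the following question has a positive
answer by Bloom and Saracino \cite{BS}.

\begin{Problem}
Suppose that no two maximal rectangles of $F$ overlap. Is the joint
distribution of $ne$ and $se$ symmetric on the $0$-$1$-fillings of $F$ with
at most one $1$ in each column?
\end{Problem}

\begin{thebibliography}{99}

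\bibitem{BWX} J. Backelin, J. West and G. Xin, \emph{Wilf-equivalence for
singleton classes}, Adv. Appl. Math. \textbf{38} (2007), 133--148.

\bibitem{BS} J. S. Bloom and D. Saracino, \emph{Strictly increasing and
decreasing sequences in subintervals of words and a conjecture of Guo and
Poznanovi\'c}, arXiv:2204.05259.

\bibitem{Bo} M. B\'ona, \emph{Strict inequalities for Stanley--Wilf limits},
arXiv:2611.38547.

\bibitem{BMS} M. Bousquet-M\'elou and E. Steingr\'\i msson, \emph{Decreasing
subsequences in permutations and Wilf equivalence for involutions}, J.
Algebraic Combin. \textbf{22} (2005), 383--409.

\bibitem{BC} W. Bruns and A. Conca, \emph{KRS and determinantal ideals},
arXiv:math/0005260.

\bibitem{BP} A. Burstein and J. Pantone, \emph{Two examples of unbalanced
Wilf-equivalence}, J. Comb. \textbf{6} (2015), 55--67.

\bibitem{CDDSY} W. Y. C. Chen, E. Y. P. Deng, R. R. X. Du, R. P. Stanley and
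C. H. Yan, \emph{Crossings and nestings of matchings and partitions}, Trans.
Amer. Math. Soc. \textbf{359} (2007), 1555--1575.

\bibitem{Ei} D. Eisenbud, \emph{Commutative Algebra with a View Toward
Algebraic Geometry}, Springer, 1995.

\bibitem{Fu} W. Fulton, \emph{Young Tableaux}, Cambridge University Press,
1997.

\bibitem{Ge1} M. Geck, \emph{On the induction of Kazhdan--Lusztig cells},
Bull. London Math. Soc. \textbf{35} (2003), 608--614.

\bibitem{Ge2} M. Geck, \emph{Kazhdan--Lusztig cells and the Murphy basis},
Proc. London Math. Soc. \textbf{93} (2006), 635--665.

\bibitem{GP} T. Guo and S. Poznanovi\'c, \emph{Hecke insertion and maximal
increasing and decreasing sequences in fillings of stack polyominoes},
arXiv:1911.07799.

\bibitem{JK} V. Jel\'\i nek and M. Karpilovskij, \emph{Fillings of skew
shapes avoiding diagonal patterns}, Discrete Math. Theor. Comput. Sci.
\textbf{22}:2 (2021), \#8.

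\bibitem{Jo} J. Jonsson, \emph{Generalized triangulations and diagonal-free
subsets of stack polyominoes}, J. Combin. Theory Ser. A \textbf{112} (2005),
117--142.

\bibitem{JW} J. Jonsson and V. Welker, \emph{A spherical initial ideal for
Pfaffians}, Illinois J. Math. \textbf{51} (2007), 1397--1407.

\bibitem{Ka} G. Kalai, \emph{Algebraic shifting}, Adv. Stud. Pure Math.
\textbf{33} (2002), 121--163.

\bibitem{KL} D. Kazhdan and G. Lusztig, \emph{Representations of Coxeter
groups and Hecke algebras}, Invent. Math. \textbf{53} (1979), 165--184.

\bibitem{Kh} A. Khoroshkin, \emph{Commutative bishuffle algebras and pattern
avoidance}, arXiv:2611.29782.

\bibitem{Kr} C. Krattenthaler, \emph{Growth diagrams, and increasing and
decreasing chains in fillings of Ferrers shapes}, Adv. Appl. Math.
\textbf{37} (2006), 404--431.

\bibitem{dM} A. de Mier, \emph{$k$-noncrossing and $k$-nonnesting graphs and
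fillings of Ferrers diagrams}, Combinatorica \textbf{27} (2007), 699--720.

\bibitem{Na} H. Narasimhan, \emph{The irreducibility of ladder determinantal
varieties}, J. Algebra \textbf{102} (1986), 162--185.

\bibitem{PY} S. Poznanovi\'c and C. H. Yan, \emph{Maximal increasing
sequences in fillings of almost-moon polyominoes}, arXiv:1403.6223.

\bibitem{Qu} A. A. Qureshi, \emph{Ideals generated by $2$-minors,
collections of cells and stack polyominoes}, J. Algebra \textbf{357} (2012),
279--303.

\bibitem{Ru} M. Rubey, \emph{Increasing and decreasing sequences in fillings
of moon polyominoes}, Adv. Appl. Math. \textbf{47} (2011), 57--87.

\bibitem{Se} L. Seccia, \emph{Knutson ideals of generic matrices},
arXiv:2101.06496.

\bibitem{St} B. Sturmfels, \emph{Gr\"obner bases and Stanley decompositions
of determinantal rings}, Math. Z. \textbf{205} (1990), 137--144.

\end{thebibliography}

\end{document}
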